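\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\rit{\mathbb{R}}
\def\zit{\mathbb{Z}}
\def\qit{\mathbb{Q}}
\def\cit{\mathbb{C}}
\def\ii{\mathrm{i}}

\newcommand{\qed}{\hfill~~\mbox{$\Box$}}
\newenvironment{proof}{\smallskip \noindent {\em Proof.~}}{\qed \bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\geo}{geo}

\begin{document}

\title{\bf The variance of global spectra by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Douai's stacky Libgober-Wood formula, which computes the variance of the geometric spectrum of a lattice polytope and of the spectrum at infinity of a convenient and nondegenerate Laurent polynomial. The Riemann-Roch theorem and stringy $E$-functions are replaced by one application of Poisson summation, and the constant $1/12$ comes from $\sum k^{-2}=\pi^2/6$. The polytope need not be simplicial. The correction term appears as a sum of non-negative numbers, so the proof also gives the global version of Hertling's inequality for these Laurent polynomials.
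\end{abstract}

\section{Introduction}

Let $f$ be a convenient and nondegenerate Laurent polynomial in $n\geq 1$ variables, with Newton polytope $P$ and spectrum at infinity $\alpha_1,\cdots,\alpha_\mu$. When $P$ is simplicial, Douai proves in \cite[Theorems 7.3 and 7.5]{D} that
\begin{equation}\label{eq:Intro}
\sum_{i=1}^{\mu}(\alpha_i-\frac{n}{2})^2=\frac{n}{12}\mu_P+\frac{1}{6}\widehat{\mu}_P ,
\end{equation}
and that the same formula holds for the geometric spectrum of $P$. Here $\mu_P$ is the normalized volume of $P$ and $\widehat{\mu}_P$ is a combination of Chern numbers of the strata of a toric resolution, see Definition \ref{def:MuHat}.

The model for (\ref{eq:Intro}) is the identity for Hodge numbers that Libgober and Wood \cite{LW} derive from the Hirzebruch-Riemann-Roch theorem. Following Batyrev \cite{B}, the proof in \cite{D} writes the geometric spectrum in terms of the $E$-polynomials of the strata, differentiates twice and applies this identity to each stratum. Batyrev and Schaller \cite{BS} independently treat the polytopes with primitive vertices, starting from the stringy identity of \cite{B}. For polygons with primitive vertices, B\"ucking, Haase, Schaller and de Wiljes \cite{BHSW} give a combinatorial proof, which uses an induction on cones, Dedekind sums and the theorem on the number $12$ for smooth fans.

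Our observation is that (\ref{eq:Intro}) measures the error in a Riemann sum. Let $\nu$ be the Newton function of $P$ and put $\Theta(t):=\sum_{v\in\zit^n}e^{-t\nu(v)}$ for $t>0$. There are three steps:
\begin{itemize}
\item the generating function of the spectrum is $\sum_i e^{-t\alpha_i}=(1-e^{-t})^n\Theta(t)$ (Lemma \ref{lemma:Hilbert}; this step is known),
\item by Poisson summation, $t^n\Theta(t)=\mu_P+\frac{1}{12}Wt^2+o(t^2)$, where $W$ adds up the jumps of the differential of $\nu$ across the walls of a fan (Proposition \ref{prop:Poisson}),
\item expanding the definition of $\widehat{\mu}_P$ gives $\widehat{\mu}_P=W$ (Lemma \ref{lemma:Chern}).
\end{itemize}
The second step is the heart of the proof. It is the same in all dimensions, and no special case of (\ref{eq:Intro}) is needed as an input. Chern classes occur only because $\widehat{\mu}_P$ is defined by means of them. Moreover, the jumps are non-negative because $\nu$ is convex, and we get the inequality $\widehat{\mu}_P\geq 0$ expected in \cite[Section 9]{D}.

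Section \ref{sec:Framework} fixes the notation. The three steps are carried out in Sections \ref{sec:Spectra}, \ref{sec:Poisson} and \ref{sec:Variance}, and formula (\ref{eq:Intro}) is Theorem \ref{theo:Main}. Section \ref{sec:Consequences} contains some consequences and examples.

Combining Poisson summation with integration by parts is a classical way of counting lattice points. For polytopes it is developed by Diaz, Le and Robins \cite{DLR}, and Machado and Robins \cite{MR} use it to compute the codimension two coefficients of solid angle sums and Ehrhart functions. We borrow this method. These authors have to smooth an indicator function; we work with $e^{-t\nu}$, whose Fourier coefficients are already summable.

\section{Polytopes, fans and walls (framework)}
\label{sec:Framework}

\subsection{The Newton function}

We write $N=\zit^n$ and we denote its dual by $M$. Throughout, $P\subset N_\rit$ is a lattice polytope having the origin as an interior point, and $\mu_P:=n!\vol(P)$. Each facet $F$ of $P$ lies in a hyperplane $\langle u_F,x\rangle=1$, and the $u_F\in M_\qit$ are the vertices of the polar polytope $P^\circ$. The {\em Newton function} is $\nu(x):=\max_F\langle u_F,x\rangle$. It is positive away from the origin and $P=\{\nu\leq 1\}$.

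Fix a smooth fan $\Sigma$ refining the fan of the cones over the proper faces of $P$; such fans exist by \cite[Theorem 11.1.9]{CLS}. Let $v_j$, $j\in I$, be the primitive generators of its rays. We identify a cone with the subset of $I$ indexing its rays and we put
$$\nu_j:=\nu(v_j),\qquad \nu_J:=\prod_{j\in J}\nu_j\quad\mbox{for}\ J\subset I .$$
The letter $\sigma$ always denotes an $n$-dimensional cone of $\Sigma$. Thus $(v_j)_{j\in\sigma}$ is a basis of $N$, and $\nu$ agrees on $\sigma$ with one of the $u_F$, which we call $u_\sigma$. The simplex $\sigma\cap P$ has vertices $0$ and $v_j/\nu_j$, $j\in\sigma$, so that
\begin{equation}\label{eq:Volume}
\mu_P=\sum_\sigma\frac{1}{\nu_\sigma}.
\end{equation}

\subsection{Walls}

The letter $\tau$ always denotes a {\em wall}, that is an $(n-1)$-dimensional cone of $\Sigma$. A wall separates two cones $\sigma_+$ and $\sigma_-$, obtained by adding to $\tau$ generators $v_+$ and $v_-$. We write $\nu_\pm:=\nu(v_\pm)$. By smoothness, $M\cap\tau^\perp$ has a generator $m_\tau$ such that $\langle m_\tau,v_\pm\rangle=\pm1$. The forms $u_{\sigma_+}$ and $u_{\sigma_-}$ agree on $\tau$, so we can define rational numbers $\ell_\tau$ and $W$ by
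\begin{equation}\label{eq:Jump}
u_{\sigma_+}-u_{\sigma_-}=\ell_\tau m_\tau ,\qquad W:=\sum_\tau\frac{\ell_\tau}{\nu_\tau}.
\end{equation}
Exchanging $\sigma_+$ and $\sigma_-$ does not change $\ell_\tau$. Evaluating at $v_+$, we get
\begin{equation}\label{eq:Convex}
\ell_\tau=\nu_+-\langle u_{\sigma_-},v_+\rangle\geq 0 .
\end{equation}

\subsection{Chern numbers}
\label{sec:Chern}

Let $Y$ be the smooth complete toric variety of $\Sigma$ and let $D_j$ be the divisor of the ray $j$. Put $D_J:=\cap_{j\in J}D_j$, with $D_\emptyset=Y$, and $w_J:=\prod_{j\in J}(\frac{1}{\nu_j}-1)$.

\begin{definition}[{\cite[Definition 7.1]{D}}]\label{def:MuHat}
With the convention $c_{-1}=0$, we put
$$\widehat{\mu}_P:=\sum_{J}w_J\,c_1(D_J)c_{n-|J|-1}(D_J)-\sum_{J}w_J\Big(\sum_{j\in J}\nu_j\Big)c_{n-|J|}(D_J),$$
where $J$ runs over the subsets of $I$, including $\emptyset$, such that $D_J\neq\emptyset$.
\end{definition}

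\noindent Two textbook facts are enough to evaluate these numbers.
\begin{itemize}
\item[(a)] The variety $D_J$ is non-empty if and only if $J$ is a cone. It is then smooth, complete and toric, and its orbit closures are the $D_{J'}$ for the cones $J'\supset J$. Its $k$-th Chern class is the sum of the classes of its orbit closures of codimension $k$ \cite[Proposition 13.1.2]{CLS}. In particular, $c_1(D_J)$ is the restriction of $\sum_{j\notin J}D_j$.
\item[(b)] Let $\tau$ be a wall and let $a_{\tau,j}$ be the degree of $D_j$ on the curve $D_\tau$. For $j\notin\tau$, this degree is $1$ if $v_j=v_\pm$ and $0$ otherwise. Moreover, $v_++v_-+\sum_{j\in\tau}a_{\tau,j}v_j=0$ \cite[Proposition 6.4.4]{CLS}.
\end{itemize}

\section{The spectra and their generating functions}
\label{sec:Spectra}

The {\em geometric spectrum} of $P$ is defined in \cite{D} by
$$\Spec^{\geo}_P(z):=(z-1)^n\sum_{v\in N}z^{-\nu(v)}\qquad (z>1).$$

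Let $f\in K:=\cit[y_1^{\pm1},\cdots,y_n^{\pm1}]$ have Newton polytope $P$; it is {\em convenient} because the origin is interior to $P$. For a face $F$ of $P$, let $f_F$ be the sum of the terms of $f$ with exponents in $F$. One says that $f$ is {\em nondegenerate} if $f_F$ has no critical point in $(\cit^*)^n$ for every proper non-empty face $F$. Put $f_i:=y_i\partial f/\partial y_i$ and $\mathcal{A}:=K/(f_1,\cdots,f_n)$. The dimension $\mu$ of $\mathcal{A}$ is the global Milnor number of $f$. Let $\mathcal{A}_\alpha$ (resp. $\mathcal{A}_{<\alpha}$) be the span of the classes of the monomials $y^v$ with $\nu(v)\leq\alpha$ (resp. $\nu(v)<\alpha$). As in \cite{D}, we start from the following description, due to Douai and Sabbah \cite[Corollary 4.13]{DS}: if $f$ is convenient and nondegenerate, the multiplicity of $\alpha$ in its {\em spectrum at infinity} $\alpha_1,\cdots,\alpha_\mu$ is $\dim\mathcal{A}_\alpha/\mathcal{A}_{<\alpha}$.

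The next lemma goes back to Kouchnirenko \cite[Th\'eor\`eme 2.8]{K}, as does the use of Cohen-Macaulay rings to prove it. The two spectra are compared in \cite{D} through orbifold Chow rings, but this shorter route is mentioned there and followed in \cite{D2}. We include a proof.

\begin{lemma}\label{lemma:Hilbert}
If $f$ is nondegenerate, then $\sum_{i=1}^\mu z^{\alpha_i}=(1-z)^n\sum_{v\in N}z^{\nu(v)}$ for $0<z<1$.
\end{lemma}

\begin{proof}
Choose an integer $d\geq1$ such that $d\nu(N)\subset\zit$. Let $R\subset K[s]$ be the span of the monomials $y^vs^k$ with $k\geq d\nu(v)$, graded by $\deg y^vs^k=k/d$. Its Hilbert series is $(1-z^{1/d})^{-1}\sum_vz^{\nu(v)}$. The ring $R$ is the semigroup ring of the lattice points of a rational polyhedral cone, namely the cone over $P\times\{d\}$. Such rings are Cohen-Macaulay by Hochster's theorem \cite{H}, and $\dim R=n+1$.

The $n+1$ elements $s^df_1,\cdots,s^df_n,s$ have no common zero on the affine toric variety of $R$ other than its fixed point. Indeed, $s$ does not vanish on the dense orbit. At a point of the orbit attached to a proper non-empty face $F$ of $P$, the $s^df_i$ take the values of the $s^dy_i\partial f_F/\partial y_i$ at some point of $(\cit^*)^{n+1}$, and these are not all zero. Our elements thus form a homogeneous system of parameters, hence a regular sequence.

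Put $B:=R/(s^df_1,\cdots,s^df_n)$. It follows that $B/sB$ has finite dimension and Hilbert series $(1-z)^n\sum_vz^{\nu(v)}$. It also follows that $B$ embeds in $B[s^{-1}]=\mathcal{A}[s,s^{-1}]$. Therefore $B=\oplus_k\mathcal{A}_{k/d}\,s^k$ and $B/sB=\oplus_\alpha\mathcal{A}_\alpha/\mathcal{A}_{<\alpha}$.
\end{proof}

Every $P$ is the Newton polytope of a nondegenerate $f$: by Euler's relation, a critical point of $f_F$ is a singular point of the hypersurface $f_F=0$ of $(\cit^*)^n$, and by Bertini's theorem there is none for generic coefficients. Replacing $z$ by $1/z$ in Lemma \ref{lemma:Hilbert}, we see that the geometric spectrum is always a finite sum of powers of $z$:
\begin{equation}\label{eq:Beta}
\Spec_P^{\geo}(z)=\sum_{i=1}^\mu z^{\beta_i}\quad\mbox{with}\quad\beta_i=n-\alpha_i .
\end{equation}

\section{Poisson summation for the Newton function}
\label{sec:Poisson}

\begin{proposition}\label{prop:Poisson}
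As $t\rightarrow0^+$, we have
$$t^n\sum_{v\in N}e^{-t\nu(v)}=\mu_P+\frac{W}{12}\,t^2+o(t^2).$$
\end{proposition}

\begin{proof}
Let $0<t\leq1$. The function $x\mapsto\sum_{v\in N}e^{-t\nu(x+v)}$ is continuous and $N$-periodic. Its Fourier coefficient at $m\in M$ is
$$g(t,m):=\int_{N_\rit}e^{-t\nu(x)-2\pi\ii\langle m,x\rangle}dx=\sum_\sigma g_\sigma(t,m),$$
where $g_\sigma$ is the integral over $\sigma$. In the basis $(v_j)_{j\in\sigma}$, this integral is a product:
\begin{equation}\label{eq:Cone}
g_\sigma(t,m)=\prod_{j\in\sigma}\frac{1}{t\nu_j+2\pi\ii\langle m,v_j\rangle}.
\end{equation}
In particular, $g(t,0)=\mu_Pt^{-n}$ by (\ref{eq:Volume}). The function $e^{-t\nu}$ is Lipschitz and decays exponentially, and its differential inside $\sigma$ is $-te^{-t\nu}u_\sigma$. Integration by parts on $N_\rit$ therefore gives the equality of vectors
\begin{equation}\label{eq:Parts}
2\pi\ii\;t^{n-2}g(t,m)\,m=-\sum_\sigma t^{n-1}g_\sigma(t,m)\,u_\sigma .
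\end{equation}
From now on $m\neq0$, so that at most $n-1$ of the integers $\langle m,v_j\rangle$ in (\ref{eq:Cone}) vanish.

\smallskip
{\em A summable bound.} Put $p_\sigma(m):=\prod_{j\in\sigma}(1+|\langle m,v_j\rangle|)$. We have $t^{n-1}|g_\sigma(t,m)|\leq C/p_\sigma(m)$ by (\ref{eq:Cone}), and $p_\sigma(m)^{1/n}\leq C\|m\|$, where $C$ denotes various constants independent of $t$ and $m$. Hence, by (\ref{eq:Parts}),
\begin{equation}\label{eq:Bound}
t^{n-2}|g(t,m)|\leq C\sum_\sigma p_\sigma(m)^{-1-1/n}.
\end{equation}
The right hand side is summable, since $\sum_{m\in M}p_\sigma(m)^{-1-1/n}=(\sum_{k\in\zit}(1+|k|)^{-1-1/n})^n$. The Fourier series thus converges absolutely, and its value at $x=0$ gives Poisson's formula
\begin{equation}\label{eq:Poisson}
t^n\sum_{v\in N}e^{-t\nu(v)}=\mu_P+t^2\sum_{m\neq0}t^{n-2}g(t,m).
\end{equation}

{\em The limit.} By (\ref{eq:Cone}), $t^{n-1}g_\sigma(t,m)$ tends to $0$ with $t$ unless $m$ vanishes on a wall $\tau$ of $\sigma$, which is then unique. In this case $m=km_\tau$ for an integer $k\neq0$, and $t^{n-1}g_{\sigma_\pm}(t,m)$ tends to $\pm1/(2\pi\ii k\nu_\tau)$. The two cones adjacent to $\tau$ thus contribute
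$$-\frac{u_{\sigma_+}-u_{\sigma_-}}{2\pi\ii\,k\,\nu_\tau}=-\frac{\ell_\tau}{2\pi\ii\,k^2\,\nu_\tau}\,m$$
to the limit of the right hand side of (\ref{eq:Parts}). It follows that
$$\lim_{t\rightarrow0^+}t^{n-2}g(t,m)=\sum_{(\tau,k):\ km_\tau=m}\frac{1}{4\pi^2k^2}\,\frac{\ell_\tau}{\nu_\tau}.$$
By (\ref{eq:Bound}) and dominated convergence, the last sum in (\ref{eq:Poisson}) tends to $W\sum_{k\neq0}\frac{1}{4\pi^2k^2}=\frac{W}{12}$.
\end{proof}

\section{The variance formula}
\label{sec:Variance}

\subsection{The number $\widehat{\mu}_P$ as a sum over the walls}

\begin{lemma}\label{lemma:Chern}
We have $\widehat{\mu}_P=W$.
\end{lemma}

\begin{proof}
By facts (a) and (b) of Section \ref{sec:Chern},
$$c_1(D_J)c_{n-|J|-1}(D_J)=\sum_{\tau\supset J}\Big(2+\sum_{j\in\tau\setminus J}a_{\tau,j}\Big)\quad\mbox{and}\quad c_{n-|J|}(D_J)=\sum_{\sigma\supset J}1 .$$
Notice that $\sum_{J\subset L}w_J=1/\nu_L$ for any $L\subset I$. Summing first over $J$, we find that the first sum in Definition \ref{def:MuHat} is
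$$\sum_\tau\Big(\frac{2}{\nu_\tau}+\sum_{j\in\tau}\frac{a_{\tau,j}}{\nu_{\tau\setminus\{j\}}}\Big)=\sum_\tau\frac{2+\sum_{j\in\tau}a_{\tau,j}\nu_j}{\nu_\tau}$$
and that the second one is
$$\sum_\sigma\sum_{j\in\sigma}\frac{1-\nu_j}{\nu_{\sigma\setminus\{j\}}}=\sum_\tau\frac{2-\nu_+-\nu_-}{\nu_\tau}.$$
In their difference, the numerator attached to $\tau$ is $\nu_++\nu_-+\sum_{j\in\tau}a_{\tau,j}\nu_j$. Applying $u_{\sigma_-}$ to the relation in (b) shows that it equals $\nu_+-\langle u_{\sigma_-},v_+\rangle$, which is $\ell_\tau$ by (\ref{eq:Convex}).
\end{proof}

\subsection{The stacky Libgober-Wood formula}

\begin{theorem}\label{theo:Main}
Let $P\subset N_\rit$ be a lattice polytope, simplicial or not, having the origin as an interior point. Then $\Spec_P^{\geo}(z)=\sum_{i=1}^{\mu_P}z^{\beta_i}$ for rational numbers $\beta_i$ with mean $\frac{n}{2}$, and
$$\sum_{i=1}^{\mu_P}(\beta_i-\frac{n}{2})^2=\frac{n}{12}\mu_P+\frac{1}{6}\widehat{\mu}_P .$$
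In particular, $\widehat{\mu}_P$ is independent of $\Sigma$. If $f$ is a nondegenerate Laurent polynomial with Newton polytope $P$, then $\mu=\mu_P$ and the spectrum at infinity of $f$ satisfies (\ref{eq:Intro}).
\end{theorem}

\begin{proof}
Put $z=e^t$ in (\ref{eq:Beta}). By Proposition \ref{prop:Poisson} and Lemma \ref{lemma:Chern},
\begin{align*}
\sum_{i=1}^\mu e^{t(\beta_i-n/2)}&=(e^{t/2}-e^{-t/2})^n\sum_{v\in N}e^{-t\nu(v)}\\
&=\Big(1+\frac{n}{24}t^2\Big)\Big(\mu_P+\frac{\widehat{\mu}_P}{12}t^2\Big)+o(t^2).
\end{align*}
The coefficients of $1$, $t$ and $t^2$ give respectively $\mu=\mu_P$, the mean and the formula. The assertion about $f$ follows because $\alpha_i-\frac{n}{2}=\frac{n}{2}-\beta_i$.
\end{proof}

\section{Noether's formula and Hertling's inequality}
\label{sec:Consequences}

The sum $W$ can be read directly on the polytope. Let $G=F\cap F'$ be a face of codimension two of $P$, where $F$ and $F'$ are facets ($G=\emptyset$ if $n=1$). Let $V_G$ be the normalized $(n-1)$-dimensional volume of $\conv(\{0\}\cup G)$, with respect to the lattice points of its linear span. Let $\ell_G>0$ be the lattice length of the dual edge of $P^\circ$, so that $u_F-u_{F'}$ is $\ell_G$ times a primitive vector of $M$.

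\begin{corollary}\label{coro:Faces}
We have $\widehat{\mu}_P=\sum_GV_G\,\ell_G>0$.
\end{corollary}

\begin{proof}
We have $\ell_\tau=0$ unless $\sigma_+$ and $\sigma_-$ lie over distinct facets. In that case $\tau$ lies in the cone over a face $G$ of codimension two, and $\ell_\tau=\ell_G$ by (\ref{eq:Jump}) and (\ref{eq:Convex}). For a given $G$, the corresponding simplices $\tau\cap P$ triangulate $\conv(\{0\}\cup G)$, and their normalized volumes are the $1/\nu_\tau$. We conclude by Lemma \ref{lemma:Chern}.
\end{proof}

\noindent When the vertices of $P$ are primitive, this form of the correction term is due to Batyrev and Schaller \cite[Sections 4 and 5]{BS}. See also \cite{GHS} for the smooth case.

\begin{example}
\begin{enumerate}
\item Let $P\subset\rit^3$ be the convex hull of the canonical basis and of $(-2,-2,-2)$. All six edges have $\ell_G=7/2$. Three of them have $V_G=1$ and three have $V_G=2$. Hence $\widehat{\mu}_P=63/2$, the value computed from Chern numbers in \cite[Section 7.3]{D}.
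\item Let $P=[-1,1]^n$ with $n\geq2$. There are $2n(n-1)$ faces $G$, each with $V_G=2^{n-2}(n-2)!$ and $\ell_G=1$. Hence $\widehat{\mu}_P=\mu_P/2$ and the variance is $(n+1)/12$, as observed for $n\leq7$ in \cite{D3}.
\end{enumerate}
\end{example}

We recover Noether's formula for Fano polygons, see \cite[Theorem 8.1]{D} and \cite[Corollary 4.5]{BS}.

\begin{corollary}
If $n=2$ and the vertices of $P$ are primitive, then $6\sum_i(\beta_i-1)^2=\mu_P+\mu_{P^\circ}$.
\end{corollary}

\begin{proof}
Each $G$ is a primitive vertex $b$, so $V_G=1$. The dual edge lies on the line $\langle\,\cdot\,,b\rangle=1$, so the triangle which it spans with the origin has normalized area $\ell_G$. These triangles subdivide $P^\circ$, whence $\widehat{\mu}_P=\mu_{P^\circ}$.
\end{proof}

The global version of Hertling's conjecture \cite[Remark 4.15]{DS}, \cite[Section 9]{D} predicts that the variance of the spectrum at infinity of a tame function is at least one twelfth of its range. See \cite{D3} for a recent discussion. It holds for all the functions considered here.

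\begin{corollary}
The spectrum at infinity of a convenient and nondegenerate Laurent polynomial in $n$ variables satisfies
$$\frac{1}{\mu}\sum_{i=1}^\mu(\alpha_i-\frac{n}{2})^2>\frac{n}{12}\geq\frac{\alpha_{\max}-\alpha_{\min}}{12}.$$
\end{corollary}

\begin{proof}
The first inequality follows from Theorem \ref{theo:Main} and Corollary \ref{coro:Faces}. The second one holds because the spectrum is contained in $[0,n]$, see \cite{S}.
\end{proof}

\end{document}
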